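\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\bool}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\aut}[1]{|\mathrm{Aut}\,#1|}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\pc}{\mathbin{\|}}
\newcommand{\st}[1]{#1^{\uparrow}}
\newcommand{\en}[1]{#1^{\downarrow}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\ser}{\mathrm{ser}}
\newcommand{\pll}{\mathrm{par}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The Equational Theory of Weighted Shuffle Languages}
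\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We determine the identities of weighted languages under sum,
  concatenation, shuffle and the iterations of both products. For
  boolean weights, these identities are known not to be recursively
  enumerable. We show that for integer or rational weights they follow
  from bilinearity and five equations, that cancellation is the only
  further axiom needed for the natural numbers, and that they are
  decidable in randomised polynomial time, even with fork-join
  recursion. The proofs rest on an inversion formula that recovers a
  weighted language of series-parallel pomsets from its
  interleavings. We also give complete axioms over every field, and
  classify all commutative semirings by the decidability of their
  shuffle identities. As examples, we obtain complete axioms for
  weighted languages of digraphs and pomsets.
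\end{abstract}


\section{Introduction}\label{S:introduction}

This article is motivated by the search for a model of interleaving
concurrency whose laws can be axiomatised and decided in the full
signature of concurrent Kleene algebra~\cite{HMSW11}. This signature
has a sum, a sequential composition $\cdot$, a parallel composition
$\pc$ and an iteration for each composition. Cranch, Doherty and
Struth~\cite{CDS20} construct models for it as convolution algebras,
notably weighted languages of words under concatenation and shuffle,
and weighted languages of graphs and pomsets. Their constructions show
that certain laws hold in these models. They do not determine all the
laws that hold.

For unweighted shuffle languages this problem has a long history.
Tschantz~\cite{Tsc94} and Bloom and \'Esik~\cite{BE96} show that
concatenation and shuffle satisfy only the obvious monoid
identities. Once union is added, there is no finite equational
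basis~\cite{EB98}. With the sequential star, the identities are still
decidable~\cite{MR02}. With both stars, by a theorem of
Szepietowski~\cite{Sze99}, they are not recursively enumerable, so no
effective proof system captures them. For pomset languages there are
completeness theorems without the interchange law~\cite{LS17}, and
with this law but without the parallel star~\cite{LS17,KBSZ18}. The
latter theory is \textsc{ExpSpace}-complete~\cite{BPS17}.

Multiplicities can make such problems easier, as they do for multitape
automata~\cite{HK91}. The identities of the sequential operations over
rings are well understood~\cite{Kro91,BR11}. Clemente decides
equivalence for weighted processes built from shuffle and prefixing by
letters~\cite{Cle24}, while general concatenation remains outside that
framework~\cite{Cle26}. We are not aware of a completeness or
decidability theorem for weighted languages with both products and
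both iterations. Here we prove both kinds of theorem for their
identities.

First, in Section~\ref{S:summary}, we recall the convolution algebras
of words and of series-parallel pomsets. In Section~\ref{S:schedules}
we reduce the validity of identities to valuations that split each
event into a start and an end.

Section~\ref{S:inversion} contains the key step. We use commutators of
starts and ends to detect causal dependencies in a sum of
interleavings. This yields an inversion formula
(Proposition~\ref{P:inversion}) and a description of all identities
over cancellative semirings (Theorem~\ref{T:faithful}). In particular,
shuffle and pomset languages have the same identities precisely when
the weights are cancellative and torsion-free. So the result of
Tschantz, Bloom and \'Esik, which does not survive the addition of
union, extends to the full signature when interleavings are counted.

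In Section~\ref{S:completeness} we prove the main theorem
(Theorem~\ref{T:complete}). Over $\Z$ and over fields of
characteristic zero, all identities follow from the module laws,
bilinearity, associativity of both products, commutativity of shuffle
and one unfold law for each iteration. No induction rule is needed.
One more equation suffices in characteristic $p$, and additive
cancellation suffices over $\N$.

In Section~\ref{S:decision} we show that identities with rational
coefficients are decidable in $\mathsf{coRP}$
(Theorem~\ref{T:corp}), and that this remains so for procedures that
call themselves in parallel. Section~\ref{S:weights} then covers all
commutative semirings: the scalar-free identities are decidable if and
only if the subsemiring generated by $1$ is cancellative
(Theorem~\ref{T:classification}). Finally, Section~\ref{S:graphs}
transfers the completeness results to weighted languages of digraphs
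and pomsets.


\section{Weighted Shuffle and Pomset Languages: a Summary}\label{S:summary}

Throughout, $K$ is a commutative semiring. It is \emph{cancellative}
if $\alpha+\gamma=\beta+\gamma$ implies $\alpha=\beta$, in which case
it embeds into its ring of differences. It is \emph{torsion-free} if
$n\alpha=n\beta$ implies $\alpha=\beta$ for all integers $n\ge 1$. We
write $w|I$ for the subword of a word $w$ at the set $I$ of positions.

\begin{definition}
  The \emph{weighted shuffle algebra} over an alphabet $\Sigma$ is the
  set $K^{\Sigma^+}$ with pointwise sums and scalar multiples, the
  convolutions
  \begin{equation*}
    (f\cdot g)(w)=\sum_{w=w_1w_2}f(w_1)\,g(w_2),\qquad
    (f\pc g)(w)=\sum_{(I,J)}f(w|I)\,g(w|J),
  \end{equation*}
  and the iterations $f^+=\sum_{n\ge1}f^n$ and
  $f^\oplus=\sum_{n\ge1}f^{\|n}$. Here $w_1,w_2$ are nonempty, $(I,J)$
  ranges over the splittings of the positions of $w$ into two nonempty
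  sets, and $f^n$ and $f^{\|n}$ are the powers for $\cdot$ and $\pc$.
\end{definition}

All these sums are finite at each word. For idempotent $K$ the
convolutions are those of~\cite{CDS20}, with one multiplication of
weights used for both. For $K=\N$ they count interleavings, so that
$a\pc a=2aa$. The interchange law
$(f\pc g)\cdot(h\pc k)\le(f\cdot h)\pc(g\cdot k)$ then holds
pointwise, because every summand on the left also occurs on the right.

Let $X$ be a finite nonempty set of variables, large enough for the
identities at hand. \emph{Terms} are given by
\begin{equation*}
  e::= x\mid 0\mid e+e\mid\kappa e\mid e\cdot e\mid e\pc e\mid e^+\mid e^\oplus
  \qquad(x\in X,\ \kappa\in K).
\end{equation*}
A \emph{valuation} is a map $\sigma:X\to K^{\Sigma^+}$, for any
$\Sigma$. An identity $e=e'$ is \emph{valid over $K$} if its two sides
have the same value under every valuation.

\begin{example}
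  Letters satisfy $a\pc b=a\cdot b+b\cdot a$, but
  $x\pc y=x\cdot y+y\cdot x$ is not valid over $\N$, because variables
  may stand for longer words. The identity $x\pc y=(x\pc y)+x\cdot y$
  is valid over the booleans $\bool$, but not over $\N$.\qed
\end{example}

We have left out the empty word to make the iterations total. Adding
it supplies a shared unit $1$ and the two stars $1+f^+$ and
$1+f^\oplus$. An \emph{expression} is like a term, but may contain
$1$, provided that iterations are applied only to subexpressions with
constant coefficient $0$. Variables still have constant coefficient
$0$. By bilinearity, each expression can be rewritten as $\kappa 1+e$
for a term $e$. The distinction therefore matters only for complexity.

A \emph{pomset} is an isomorphism class of finite labelled posets. The
parallel composition $P\pc Q$ is the disjoint union, and the serial
composition $P\cdot Q$ also puts all of $P$ below all of $Q$. Let
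$\SP$ be the set of nonempty \emph{series-parallel} pomsets, those
generated by the two compositions from singletons with labels in
$X$. We call $P\cdot Q$ \emph{serial} and $P\pc Q$ \emph{parallel}.

\begin{lemma}[\cite{Gra81,Gis88}]\label{L:sp}~
  \begin{enumerate}
  \item $\SP$ is freely generated by $X$ under two associative
    operations, the second of which is commutative.
  \item Each element of $\SP$ is a singleton, serial or parallel, and
    these cases are exclusive.
  \item $(\SP,\cdot)$ is the free semigroup on the non-serial pomsets,
    and $(\SP,\pc)$ is the free commutative semigroup on the
    non-parallel ones.
  \item Series-parallel posets are \emph{N-free}: there are no four
    distinct elements whose only comparabilities are $u<v$, $u'<v$ and
    $u'<v'$.
  \end{enumerate}
\end{lemma}

The set $K^{\SP}$ of \emph{weighted pomset languages}
(cf.~\cite{KM04}) carries the convolutions
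\begin{equation*}
  (f\cdot g)(P)=\sum_{Q,R:\,P=Q\cdot R}f(Q)\,g(R),\qquad
  (f\pc g)(P)=\sum_{Q,R:\,P=Q\|R}f(Q)\,g(R),
\end{equation*}
with iterations defined as before. We write $\sem{e}\in K^{\SP}$ for
the value of $e$ when each variable denotes its singleton with weight
$1$.

By Lemma~\ref{L:sp}(1), a valuation $\sigma$ extends to
$\sigma:\SP\to K^{\Sigma^+}$. As $\sigma(P)$ vanishes on words shorter
than the size of $P$, the sum
\begin{equation*}
  \hat\sigma f=\sum_{P\in\SP}f(P)\,\sigma(P)
\end{equation*}
is finite at each word. The map $\hat\sigma$ preserves both products
and all locally finite sums, and thus both iterations. Hence the value
of $e$ under $\sigma$ is $\hat\sigma\sem{e}$, and
$\sem{e}=\sem{e'}$ implies that $e=e'$ is valid. Our first aim is a
converse.


\section{Schedules and Generic Valuations}\label{S:schedules}

In this section we split events into named starts and ends. This is
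the idea behind ST-semantics~\cite{GV87}, and it is familiar from work
on unweighted shuffle identities~\cite{Tsc94,BE96,MR02}. We need to
keep track of the multiplicities.

Let the labelled poset $W$ represent $Q\in\SP$. A \emph{colouring} of
a word $w$ by $W$ is a surjection $c$ from the positions of $w$ to $W$
such that all of $c^{-1}(u)$ precedes all of $c^{-1}(v)$ whenever
$u<v$. If $x_v$ denotes the label of $v$, then
\begin{equation}\label{eq:colour}
  \sigma(Q)(w)=\sum_c\prod_{v\in W}\sigma(x_v)\bigl(w|c^{-1}(v)\bigr).
\end{equation}
This follows by induction on $Q$. A colouring by a serial composition
is a factorisation of $w$ with a colouring of each factor, and one by
a parallel composition is a splitting of the positions with a
colouring of each part.

For $n\ge1$, an \emph{event} is a pair $v=(x,i)$ with label $x\in X$
and $1\le i\le n$. The alphabet $\Sigma_n$ has a \emph{start} $\st v$
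and an \emph{end} $\en v$ for each event. The \emph{generic valuation}
is
\begin{equation*}
  \sigma_n(x)=\sum_{i=1}^n\st{(x,i)}\en{(x,i)}.
\end{equation*}
For a set $V$ of events, a \emph{$V$-word} is a permutation of the
starts and ends of the events in $V$. It is a \emph{schedule} of a
strict partial order $<$ on $V$ if $\st v$ precedes $\en v$ for all
$v$, and $\en u$ precedes $\st v$ whenever $u<v$. We write $L_<$ for
the indicator function of the set of schedules, and $\aut Q$ for the
number of automorphisms of a labelled poset representing $Q$.

\begin{lemma}\label{L:generic}
  For each $V$-word $w$ and $Q\in\SP$,
  \begin{equation*}
    \sigma_n(Q)(w)=\aut Q\sum_{<\,:\,(V,<)\in Q}L_<(w).
  \end{equation*}
\end{lemma}
\begin{proof}
  A colouring contributes to (\ref{eq:colour}) if each fibre spells
  $\st v\en v$ for an event $v$ with the right label, and then it
  contributes $1$. These colourings correspond to the label-preserving
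  bijections $W\to V$ for which $w$ is a schedule of the transported
  order. Each order on $V$ of type $Q$ arises from exactly $\aut Q$
  bijections.
\end{proof}

\begin{proposition}\label{P:generic}
  For $f,g\in K^{\SP}$ the following are equivalent.
  \begin{enumerate}
  \item $\hat\sigma f=\hat\sigma g$ for all valuations $\sigma$.
  \item $\hat\sigma f=\hat\sigma g$ for all valuations by indicator
    functions of finite subsets of $\{a,b\}^+$.
  \item $\hat\sigma_nf$ and $\hat\sigma_ng$ agree on all $V$-words,
    for all $n$ and $V$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Clearly (1) implies (2). Assume (2), let
  $\Sigma_n=\{c_1,\dots,c_N\}$, and define an injective morphism of
  words by $h(c_i)=a^{N+i}b^{N+i}$. Let $\sigma(x)$ be the image of
  $\sigma_n(x)$ under $h$. A contributing colouring of $h(w)$
  partitions its positions into scattered codewords $h(c_i)$. Each
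  proper nonempty prefix of a codeword has more letters $a$ than $b$,
  whereas these numbers agree at each boundary between the blocks
  $h(c_i)$ of $h(w)$. So no scattered codeword crosses a boundary.
  Blocks have length at most $4N$ and codewords have length greater
  than $2N$, so each block is a single one of the scattered codewords.
  The contributing colourings of $h(w)$ thus correspond to those of
  $w$, and $\sigma(Q)(h(w))=\sigma_n(Q)(w)$. This gives (3).

  Assume (3), and fix $\sigma$ and a word $w$ of length $n$. Let $\pi$
  range over the partitions of the positions of $w$ into classes
  labelled in $X$. Let $\sigma(\pi)$ be the product of the weights
  $\sigma(x)(w|I)$ over the classes $I$, where $x$ is the label of
  $I$. Name the classes by distinct events with the same labels. Form
  $w_\pi$ by writing $\st v$ at the first position of class $v$ and
  $\en v$ at its last, in this order if the positions coincide. The
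  colourings of $w$ with labelled fibres $\pi$ correspond to the
  bijections counted for $w_\pi$ in the previous proof. Therefore
  \begin{equation*}
    (\hat\sigma f)(w)=\sum_\pi\sigma(\pi)\,(\hat\sigma_nf)(w_\pi),
  \end{equation*}
  and likewise for $g$. This gives (1).
\end{proof}


\section{Recovering Pomsets from Interleavings}\label{S:inversion}

We now show that the functions $L_<$, for the series-parallel orders
$<$ on a set $V$, are linearly independent over every commutative
ring. To this end we construct integer combinations
$\theta=\sum_w\theta_ww$ of words that separate them under the pairing
$\langle\theta,f\rangle=\sum_w\theta_wf(w)$.

We write $u\lessdot v$ if $v$ covers $u$. Consider the bipartite graph
on the ends and starts of the events in $V$ that joins $\en u$ to
$\st v$ whenever $u\lessdot v$. We call its connected components the
\emph{junctions} of $<$. The following structure is well
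known~\cite{VTL82}.

\begin{lemma}\label{L:junctions}
  Let $<$ be a series-parallel order on $V$.
  \begin{enumerate}
  \item If $\en u$ and $\st v$ lie in the same junction, then
    $u\lessdot v$.
  \item The junctions can be listed as $J_1,\dots,J_r$ so that
    $j(\st v)<j(\en v)$ for all $v$, where $j(c)$ is the index of the
    junction containing $c$. Moreover, $u<v$ then implies
    $j(\en u)\le j(\st v)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1) it suffices to shorten paths of length three. Let
  $u\lessdot v$, $u'\lessdot v$ and $u'\lessdot v'$ with $u\ne u'$ and
  $v\ne v'$. Then $u,u'$ are incomparable, and so are $v,v'$. As
  $v'\le u$ would give $u'<u$, N-freeness forces $u<v'$. If $u<z<v'$,
  then the covers and incomparabilities above make $z$ incomparable
  with both $v$ and $u'$, so $u',v,u,z$ form an N. Hence
  $u\lessdot v'$.

  For (2), draw an arrow from the junction of $\st v$ to that of
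  $\en v$, for each $v$. By (1), a directed cycle would give a cycle
  in $<$. So the junctions can be sorted topologically. The last claim
  follows along a chain of covers from $u$ to $v$.
\end{proof}

With each junction $J$ we associate a polynomial $\theta_J$ in
noncommuting letters. If $J$ is a singleton, then $\theta_J$ is its
letter. Otherwise we list $J$ as $c_1,\dots,c_k$, where $c_1$ is an
end and $c_2$ a start, and put $\theta_J=\theta_k$ with
\begin{equation*}
  \theta_1=c_1,\qquad
  \theta_i=
  \begin{cases}
    \theta_{i-1}c_i-c_i\theta_{i-1},&\text{if $c_i$ is a start},\\
    c_i\theta_{i-1}-\theta_{i-1}c_i,&\text{if $c_i$ is an end}.
  \end{cases}
\end{equation*}
Part (2) of the next lemma is the easy half of Ree's
characterisation of Lie elements~\cite{Ree58}.

\begin{lemma}\label{L:lie}~
  \begin{enumerate}
  \item Exactly one word in $\theta_J$ has all its ends before all its
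    starts, and its coefficient is $1$.
  \item $\langle\theta_J,f\pc g\rangle=0$ for all
    $f,g\in\Z^{\Sigma_n^+}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), each start must be added on the right, to follow $c_1$, and
  each further end on the left, to precede $c_2$. These choices all
  have positive sign.

  For (2), let $\Delta w=\sum(w|I)\otimes(w|I')$, summed over all
  splittings $(I,I')$ of the positions, with empty parts allowed. This
  defines the ring morphism with $\Delta c=c\otimes1+1\otimes c$ for
  letters $c$. The property $\Delta\theta=\theta\otimes1+1\otimes\theta$
  is preserved by commutators, so $\theta_J$ has it. Extend $f$ and
  $g$ by $0$ at the empty word. Then
  $\langle\theta_J,f\pc g\rangle=\langle\Delta\theta_J,f\otimes g\rangle=0$.
\end{proof}

We put $\theta_<=\theta_{J_1}\cdots\theta_{J_r}$, for a list of
junctions as in Lemma~\ref{L:junctions}(2).

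\begin{example}
  For the order $(u\pc v)\cdot z$ we may take
  \begin{equation*}
    \theta_<=\st u\st v\,
    (\en u\en v\st z-\en u\st z\en v-\en v\st z\en u+\st z\en v\en u)\,\en z.
  \end{equation*}
  Only the first of the four words is a schedule of this order. The
  order $u\pc(v\cdot z)$ also admits the third word, and the two
  contributions cancel. The missing dependency of $z$ on $u$ is thus
  detected.\qed
\end{example}

\begin{lemma}\label{L:triangular}
  Let $<$ and $<'$ be series-parallel orders on $V$. Then
  $\langle\theta_<,L_<\rangle=1$, and
  $\langle\theta_<,L_{<'}\rangle\ne0$ implies ${<}\subseteq{<'}$.
\end{lemma}
\begin{proof}
  Each word in $\theta_<$ has the form $w_1\cdots w_r$, where $w_i$ is
  a permutation of $J_i$. Being a schedule of $<'$ is a conjunction of
  conditions that one letter precede another. Call a condition
  \emph{external} if its letters lie in different junctions of $<$. It
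  then holds for all these words or for none, and if it fails, the
  pairing is $0$.

  Suppose all external conditions hold. As $\st v$ and $\en v$ never
  share a junction, the conditions inside a junction $J$ are the pairs
  $(\en u,\st v)$ in $J$ with $u<'v$. They form a bipartite graph
  $G_J$ on $J$. Let $L_J$ be the indicator function of the
  permutations of $J$ that respect them. Then
  \begin{equation*}
    \langle\theta_<,L_{<'}\rangle=\prod_J\langle\theta_J,L_J\rangle.
  \end{equation*}
  If the two orders are equal, then by Lemma~\ref{L:junctions} the
  external conditions do hold and each $G_J$ is complete bipartite.
  The product is then $1$ by Lemma~\ref{L:lie}(1).

  Now suppose the product is nonzero. If some $G_J$ were disconnected,
  then $L_J$ would be the shuffle of the corresponding functions for
  two nonempty parts of $J$, and its factor would vanish by
  Lemma~\ref{L:lie}(2). So each $G_J$ is connected. Moreover, each
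  edge $(\en u,\st v)$ of $G_J$ comes from a cover in $<'$. Indeed, if
  $u<'z<'v$, the external conditions give
  \begin{equation*}
    j(\en u)\le j(\st z)<j(\en z)\le j(\st v),
  \end{equation*}
  although $j(\en u)=j(\st v)$. Each junction of $<$ therefore lies
  within a junction of $<'$. By Lemma~\ref{L:junctions}(1) for $<'$,
  every cover in $<$ is a cover in $<'$, and so ${<}\subseteq{<'}$.
\end{proof}

\begin{proposition}[inversion formula]\label{P:inversion}
  For each $P\in\SP$ of size $n$ there is a set $V$ of events and an
  integer combination $\eta_P$ of $V$-words such that, for every
  commutative ring $K$ and $f\in K^{\SP}$,
  \begin{equation*}
    \langle\eta_P,\hat\sigma_nf\rangle=\aut P\,f(P).
  \end{equation*}
\end{proposition}
\begin{proof}
  Represent $P$ by an order $<_P$ on a set $V$ of events. List the
  series-parallel orders on $V$ compatibly with inclusion. By
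  Lemma~\ref{L:triangular}, the integer matrix
  $(\langle\theta_<,L_{<'}\rangle)$ is unitriangular, hence invertible
  over $\Z$. So some integer combination $\eta_P$ of the $\theta_<$
  pairs to $1$ with $L_{<_P}$ and to $0$ with all other $L_{<'}$ in
  the list. By Lemma~\ref{L:generic},
  $\langle\eta_P,\sigma_n(Q)\rangle$ is $\aut P$ if $Q=P$ and $0$
  otherwise. The claim follows by linearity.
\end{proof}

\begin{theorem}\label{T:faithful}
  Let $K$ be cancellative and $f,g\in K^{\SP}$. Then
  $\hat\sigma f=\hat\sigma g$ for all valuations $\sigma$ if and only
  if
  \begin{equation*}
    \aut P\,f(P)=\aut P\,g(P)\qquad\text{for all }P\in\SP.
  \end{equation*}
\end{theorem}
\begin{proof}
  For the only-if direction, apply Proposition~\ref{P:inversion} in
  the ring of differences of $K$. The converse follows from
  Lemma~\ref{L:generic} and Proposition~\ref{P:generic}, and does not
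  use cancellation.
\end{proof}

This yields an exact correspondence between weights and identities.

\begin{corollary}\label{C:correspondence}
  The identities valid over $K$ are precisely those with
  $\sem e=\sem{e'}$ if and only if $K$ is cancellative and
  torsion-free.
\end{corollary}
\begin{proof}
  Sufficiency is immediate from Theorem~\ref{T:faithful}. For
  necessity, note that the summands of $f\cdot g$ are among those of
  $f\pc g$ in $K^{\Sigma^+}$. So $\alpha+\gamma=\beta+\gamma$ makes
  $\alpha(x\cdot y)+\gamma(x\pc y)=\beta(x\cdot y)+\gamma(x\pc y)$
  valid. Similarly, $n\alpha=n\beta$ makes
  $\alpha x^{\|n}=\beta x^{\|n}$ valid, since $x^{\|n}$ has $n!$
  automorphisms. In both cases, equality in $K^{\SP}$ forces
  $\alpha=\beta$.
\end{proof}


\section{Series-Parallel Algebras and Completeness}\label{S:completeness}

Next we turn Theorem~\ref{T:faithful} into an axiomatisation.

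\begin{definition}
  A \emph{series-parallel algebra} over $K$ is a $K$-semimodule with
  bilinear operations $\cdot$ and $\pc$ and unary operations $^+$ and
  $^\oplus$ that satisfy
  \begin{align}
    (x\cdot y)\cdot z&=x\cdot(y\cdot z),\tag{S1}\\
    (x\pc y)\pc z&=x\pc(y\pc z),\tag{S2}\\
    x\pc y&=y\pc x,\tag{S3}\\
    x^+&=x+x\cdot x^+,\tag{S4}\label{eq:s4}\\
    x^\oplus&=x+(x\pc x^\oplus).\tag{S5}\label{eq:s5}
  \end{align}
\end{definition}

Both $K^{\Sigma^+}$ and $K^{\SP}$ are series-parallel algebras. We
first treat each product separately, and then combine them by
induction on their alternation, as Laurence and Struth do for
unweighted pomset languages~\cite{LS17}. The treatment of the
sequential product adapts classical arguments about rational
series~\cite{Kro91,BR11}.

Up to and including Theorem~\ref{T:complete}, $K$ is a principal ideal
domain of characteristic $p\ge0$. A \emph{radical algebra} is an
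associative $K$-algebra $A$, not required to have a unit, with an
operation $^+$ satisfying (\ref{eq:s4}). Let $A^1=K1\oplus A$ be its
extension by a unit, and $a^\star=1+a^+$. Then $(1-a)a^\star=1$. Every
element of the monoid $1+A$ thus has a right inverse, so $1+A$ is a
group.

Given $a_1,\dots,a_m\in A$, we call a submodule $H\subseteq A^1$
\emph{stable} if $H\subseteq K1+\sum_ia_iH$. If the entries of a
column $\xi$ of length $N$ generate $H$, then each $a\in H$ has a
\emph{linear representation} of dimension $N$,
\begin{equation}\label{eq:linrep}
  a=\lambda\xi,\qquad\xi=\gamma+\sum_ia_iM_i\xi,
\end{equation}
with a row $\lambda$, a column $\gamma$ and square matrices $M_i$ over
$K$.

\begin{lemma}\label{L:stable}
  Let $a\in A^1$ be given by an expression with $n$ nodes, built by
  sums, scalar multiples, products and $^+$ from leaves that are $1$
  or linear combinations of the $a_i$. Then $a$ lies in a stable
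  submodule with at most $2n$ generators.
\end{lemma}
\begin{proof}
  A leaf $a$ lies in the stable module $K1+Ka$. Let $a\in H$ and
  $b\in H'$ with $H,H'$ stable. Then $H+H'$ and $Hb+H'$ are stable and
  contain $a+b$ and $ab$, respectively. If $a\in A$, then
  $a\in\sum_ia_iH$, so
  $a^\star=1+aa^\star\in K1+\sum_ia_iHa^\star$. Hence
  $Ha^\star+Ka^\star$ is stable, and it contains $a^+=aa^\star$.
\end{proof}

Let $\SP_p$ consist of those $P\in\SP$ for which $\aut P\ne0$ in $K$,
so that $\SP_0=\SP$. The number of automorphisms is multiplicative
under serial composition. For a parallel composition of distinct
non-parallel pomsets $Q_i$ with multiplicities $m_i$, it is
$\prod_im_i!\,\aut{Q_i}^{m_i}$. The complement of $\SP_p$ is thus an
ideal for both compositions, and restriction makes $D=K^{\SP_p}$ a
quotient algebra of $K^{\SP}$.

By Lemma~\ref{L:sp}(3), $(D,\cdot)$ is the algebra of noncommutative
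power series in the non-serial elements of $\SP_p$. Likewise,
$(D,\pc)$ is that of commutative power series in the non-parallel
ones, where monomials with an exponent at least $p$ vanish if $p>0$.
In that case $D$ satisfies $x^{\|p}=0$, because $p$th powers are
additive. Here and below, power series have no constant term.

\begin{lemma}\label{L:independent}
  Let $f_1,\dots,f_m\in D$ be linearly independent.
  \begin{enumerate}
  \item If they are supported on non-serial pomsets, then the
    substitution $t_i\mapsto f_i$ from noncommutative power series in
    $t_1,\dots,t_m$ to $(D,\cdot)$ is injective.
  \item If they are supported on non-parallel pomsets, then the kernel
    of the substitution from commutative power series to $(D,\pc)$ is
    zero if $p=0$, and lies in the ideal $(t_1^p,\dots,t_m^p)$ if
    $p>0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We may pass to the field of fractions of $K$. For (1), choose
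  non-serial $Q_1,\dots,Q_m\in\SP_p$ such that the matrix $(f_i(Q_j))$
  is invertible. Follow the substitution by the map that sets all
  other non-serial pomsets, viewed as indeterminates, to zero. The
  composite is an invertible linear change of indeterminates, hence
  injective. The proof of (2) is the same, since in characteristic $p$
  such a change preserves the ideal generated by the $p$th powers of
  the indeterminates.
\end{proof}

Let $F$ be the free series-parallel algebra on $X$, subject to
$x^{\|p}=0$ for all its elements if $p>0$. Let $h:F\to D$ be the
morphism that maps variables to singletons. The \emph{serial closure}
of a submodule of $F$ is the least submodule containing it and closed
under $\cdot$ and $^+$. Its \emph{parallel closure} is defined with
$\pc$ and $^\oplus$ instead.

\begin{lemma}\label{L:step}
  Let $h$ be injective on a submodule $U\subseteq F$.
  \begin{enumerate}
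  \item If $h(U)$ is supported on non-serial pomsets, then $h$ is
    injective on the serial closure of $U$.
  \item If $h(U)$ is supported on non-parallel pomsets, then $h$ is
    injective on the parallel closure of $U$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $a$ lie in the closure and $h(a)=0$. We may assume that $U$ is
  finitely generated. It embeds into $D$, so it is torsion-free and
  has a basis $a_1,\dots,a_m$. The $f_i=h(a_i)$ are linearly
  independent. The closure is a radical algebra $A$ for the product
  concerned.

  For (1), take a representation (\ref{eq:linrep}) of $a$. For
  $w=i_1\cdots i_k$ write $M_w=M_{i_1}\cdots M_{i_k}$ and
  $f_w=f_{i_1}\cdots f_{i_k}$. Applying $h$ and iterating the equation
  for $\xi$ gives $h(a)=\sum_w(\lambda M_w\gamma)f_w$. Thus
  $\lambda M_w\gamma=0$ for all $w$, by
  Lemma~\ref{L:independent}(1). As $K$ is Noetherian, the span of the
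  rows $\lambda M_w$ is generated by the rows of a finite matrix
  $G$. Then $G\gamma=0$, $\lambda=\lambda'G$ and $GM_i=N_iG$ for some
  $\lambda'$ and $N_i$ over $K$. So $\zeta=G\xi$ satisfies
  $\zeta=C\zeta$, where $C=\sum_ia_iN_i$ has entries in $A$. The first
  equation gives $\zeta_1=(1-C_{11})^{-1}\sum_{j>1}C_{1j}\zeta_j$, and
  substituting this leaves a smaller system of the same kind. Hence
  $\zeta=0$ by induction, and $a=\lambda'\zeta=0$.

  For (2), each element of $A$ is a fraction $q/r$ of polynomials in
  the $a_i$, where $q$ has constant term $0$ and $r$ has constant term
  $1$. Indeed, such fractions are closed under linear combinations and
  products, and $(q/r)^\oplus=q/(r-q)$. From $h(a)=0$ we get
  $q(f_1,\dots,f_m)=0$. By Lemma~\ref{L:independent}(2), either $q$ is
  the zero polynomial, or $p>0$ and each of its monomials has an
  exponent at least $p$. In both cases $a=0$.
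\end{proof}

\begin{theorem}\label{T:complete}
  Let $K$ be a principal ideal domain of characteristic $p$, for
  instance $\Z$ or a field.
  \begin{enumerate}
  \item If $p=0$, an identity is valid over $K$ if and only if it is
    derivable in equational logic from the axioms of series-parallel
    algebras.
  \item If $p>0$, the same holds with the additional axiom
    $x^{\|p}=0$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{T:faithful}, $e=e'$ is valid if and only if
  $\sem e$ and $\sem{e'}$ agree on $\SP_p$, that is, $h(e)=h(e')$. It
  remains to show that $h$ is injective.

  Let $L\subseteq F$ be the span of $X$ and $S_0=T_0=0$. Let $A_n$ be
  the serial closure of $L+T_n$ and $B_n$ the parallel closure of
  $L+S_n$, and put
  \begin{equation*}
    S_{n+1}=\mathrm{span}\{a\cdot b\mid a,b\in A_n\},\qquad
    T_{n+1}=\mathrm{span}\{a\pc b\mid a,b\in B_n\}.
  \end{equation*}
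  These sequences are increasing. By (\ref{eq:s4}) and (\ref{eq:s5}),
  $A_n=L+T_n+S_{n+1}$ and $B_n=L+S_n+T_{n+1}$. So $F_n=L+S_n+T_n$
  satisfies $F_n\subseteq A_n\cap B_n$ and $A_n+B_n\subseteq F_{n+1}$.
  The union of the $F_n$ is therefore a subalgebra containing $X$, and
  equals $F$.

  The images of $L$, $S_n$ and $T_n$ are supported on singletons, on
  serial and on parallel pomsets, respectively. Clearly $h$ is
  injective on $F_0=L$. If it is injective on $F_n$, then it is
  injective on $A_n$ and $B_n$ by Lemma~\ref{L:step}, and thus on each
  of $L$, $S_{n+1}$ and $T_{n+1}$. As the three supports are disjoint,
  it is injective on $F_{n+1}$.
\end{proof}

Over $\Z$ the module laws are those of abelian groups, so
Theorem~\ref{T:complete} gives a finite equational basis. Subtraction
can be traded for one implication.

\begin{corollary}\label{C:natural}
  Let $K$ be $\N$, $\Q_{\ge0}$ or $\R_{\ge0}$. An identity is valid
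  over $K$ if and only if it holds in all series-parallel algebras
  over $K$ that satisfy $x+z=y+z\Rightarrow x=y$.
\end{corollary}
\begin{proof}
  Each $K^{\Sigma^+}$ is such an algebra. Conversely, a valid identity
  is also valid over the ring $K'$ of differences of $K$, by
  Corollary~\ref{C:correspondence}. By Theorem~\ref{T:complete} it
  suffices to embed every cancellative series-parallel algebra $A$
  into a series-parallel algebra over $K'$.

  Both products extend bilinearly to the $K'$-module $A'$ of
  differences of $A$. For $a,b\in A$ and $c=a^\star b\in A$,
  \begin{equation*}
    1-(a-b)=(1-a)(1+c),\qquad(1-a)a^\star=1,\qquad
    (1+c)(1-c)(c^2)^\star=1.
  \end{equation*}
  So each element of $1+A'$ has a right inverse in $1+A'$, which is
  therefore a group. Now $d^+=(1-d)^{-1}-1$ extends $^+$ to $A'$ and
  satisfies (\ref{eq:s4}). The same argument extends $^\oplus$.
\end{proof}


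\section{Deciding Identities}\label{S:decision}

In this section $K=\Q$. We decide identities for a class of recursive
programs that includes all expressions. It is close in spirit to the
branching automata of~\cite{LW00,KM04}.

\begin{definition}
  A \emph{fork-join system} consists of equations
  \begin{equation*}
    y_i=e_i\cdot e_i',\qquad z_i=g_i\pc g_i'\qquad(1\le i\le m)
  \end{equation*}
  and an \emph{output} $\ell$, a linear combination of the variables
  in $X$ and the unknowns $y_i,z_i$. The $e_i,e_i'$ are expressions in
  $X$ and the $z_j$ without $\pc$ and $^\oplus$. The $g_i,g_i'$ are
  expressions in $X$ and the $y_j$ without $\cdot$ and $^+$. All have
  constant coefficient $0$.
\end{definition}

The weight of a right-hand side at a word or pomset depends only on
weights of the unknowns at smaller ones. A system thus has a unique
solution in $\Q^{\SP}$, and a unique solution under each valuation
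$\sigma$, and $\hat\sigma$ maps the first to the second. By
Theorem~\ref{T:faithful}, the output vanishes under all valuations if
and only if it vanishes in $\Q^{\SP}$. We then call the system
\emph{null}. Two systems are compared by taking their disjoint union
and subtracting their outputs.

\begin{example}
  The divide-and-conquer procedure
  $r=x_0+x_1\cdot(r\pc r)\cdot x_2$ is the output $x_0+y$ of the
  system $y=x_1\cdot(z\cdot x_2)$, $z=(x_0+y)\pc(x_0+y)$.\qed
\end{example}

\begin{lemma}\label{L:translate}
  From an expression $e$ with constant coefficient $\kappa$ one can
  compute, in polynomial time, a system without cyclic dependencies
  whose output denotes $e-\kappa1$.
\end{lemma}
\begin{proof}
  For each subexpression $e$ we define three expressions for its
  nonconstant part: a linear combination $\lin(e)$, an expression
  $\ser(e)$ allowed as a factor in equations for the $y_i$, and an
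  expression $\pll(e)$ allowed in those for the $z_i$. The three maps
  fix variables, send $0$ and $1$ to $0$, and preserve sums and scalar
  multiples. Let $\rho$ stand for either of $\lin$ and $\pll$.

  For $e=e_1\cdot e_2$ with constant coefficients $\kappa_1,\kappa_2$,
  we add an equation $y=\ser(e_1)\cdot\ser(e_2)$ and put
  \begin{equation*}
    \ser(e)=(\kappa_11+\ser(e_1))\cdot(\kappa_21+\ser(e_2))-\kappa_1\kappa_21,
    \qquad\rho(e)=\kappa_2\rho(e_1)+\kappa_1\rho(e_2)+y.
  \end{equation*}
  For $e=e_1^+$, we add $y=\ser(e_1)\cdot\ser(e_1)^+$ and put
  $\ser(e)=\ser(e_1)^+$ and $\rho(e)=\rho(e_1)+y$. The cases of $\pc$
  and $^\oplus$ are symmetric. Each of the three expressions has
  linearly many nodes and scalars of polynomial length. The output is
  $\lin(e)$. Equations $y=0\cdot0$ or $z=0\pc0$ make the two numbers
  of unknowns equal.
\end{proof}

Fix a system with $n$ symbols, so that $2m\le n$, and assume
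$|X|\le n$. Given values for $X$ in a series-parallel algebra, let
$y^0=z^0=0$, and obtain the tuples $y^{k+1},z^{k+1}$ by evaluating the
right-hand sides at $z^k,y^k$. Let $\ell^k$ be the output at
$y^k,z^k$.

\begin{lemma}\label{L:depth}
  The system is null if and only if $\ell^{2m}=0$ in $\Q^{\SP}$.
\end{lemma}
\begin{proof}
  Let singletons have \emph{depth} $0$. Let a serial or parallel
  pomset have depth one more than the greatest depth of its non-serial
  or non-parallel factors, respectively. We claim that $y^k,z^k$ are
  the restrictions of the solution $y,z$ to pomsets of depth at most
  $k$. This is clear for $k=0$. Deleting the pomsets with a non-serial
  factor of depth greater than $k$ preserves linear combinations,
  $\cdot$ and $^+$. It fixes the variables and, by induction, maps $z$
  to $z^k$. So it maps $y$ to $y^{k+1}$, and on serial pomsets it is
  the restriction to depth at most $k+1$. The case of $z^{k+1}$ is
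  symmetric.

  The spaces $\Lambda_k,\Lambda_k'\subseteq\Q^m$ of linear relations
  among the $y_i^k$ and among the $z_i^k$ therefore decrease with
  $k$. Their intersections over all $k$ are the relations of the
  solution. Moreover, $\Lambda_k'$ determines $\Lambda_{k+1}$. It
  tells us which $z_i^k$ form a basis of their span, and the
  coordinates of the others. By Lemma~\ref{L:independent}(1), the
  relations among the $y_i^{k+1}$ are unchanged if this basis and the
  variables are replaced by indeterminates. Likewise, $\Lambda_k$
  determines $\Lambda_{k+1}'$.

  The sequence of pairs $(\Lambda_k,\Lambda_k')$ is thus constant
  after its first repetition, and by dimension it is constant from
  $k=2m$ on. Finally, an output vanishes if and only if its parts in
  $X$, $y$ and $z$ do, as these have disjoint supports.
\end{proof}

Next we replace $\Q^{\SP}$ by small algebras. Let $d=2n^2$. Let $A_0$
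be the algebra of strictly upper triangular rational $d\times d$
matrices, and $B_0=\tau\Q[\tau]/(\tau^d)$. Let $A$ and $B$ be the
direct products of $d$ copies of $A_0$ and of $B_0$. All four are
radical algebras with $a^+=a+\dots+a^{d-1}$. For arbitrary linear maps
$\varphi:B\to A$ and $\psi:A\to B$, let $W_{\varphi,\psi}$ be the
vector space $A\times B$ with
\begin{align*}
  (a,b)\cdot(a',b')&=(aa',\psi(aa')),&(a,b)^+&=(a^+,b+\psi(aa^+)),\\
  (a,b)\pc(a',b')&=(\varphi(bb'),bb'),&(a,b)^\oplus&=(a+\varphi(bb^+),b^+).
\end{align*}
The five axioms follow at once from the corresponding laws in $A$ and
$B$, so this is a series-parallel algebra.

\begin{proposition}\label{P:small}
  The system is null if and only if $\ell^{2m}=0$ in
  $W_{\varphi,\psi}$ for all $\varphi$, $\psi$ and all values of the
  variables.
\end{proposition}
\begin{proof}
  Unfolding the system expresses $\ell^{2m}$ by a term. If the system
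  is null, this term vanishes in every series-parallel algebra, by
  Lemma~\ref{L:depth} and Theorem~\ref{T:complete}.

  Suppose it is not null. In $\Q^{\SP}$, let $L$ be the span of the
  variables, and let $S$ and $T$ be the spans of the $y_i^k$ and of
  the $z_i^k$ with $k\le2m$. Then $E=L\oplus S\oplus T$ has dimension
  at most $n+n^2\le d$, and $0\ne\ell^{2m}\in E$.

  By Lemma~\ref{L:independent}(1), we can regard $E$ as a space of
  noncommutative power series whose indeterminates $t_i$ form a basis
  of $L\oplus T$. Each nonzero $f\in E$ has a nonzero coefficient at a
  word of length less than $d$. If $f\notin S$, a word of length one
  will do. Otherwise, Lemma~\ref{L:stable} places $S$ in a stable
  module with at most $2m\cdot2n\le d$ generators. So $f$ has
  coefficients $\lambda M_w\gamma$ with matrices of dimension at most
  $d$, and the rows $\lambda M_w$ with $|w|<d$ already span all
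  $\lambda M_w$.

  Let $t_{i_1}\cdots t_{i_k}$ be such a word. Map $t_i$ to the matrix
  in $A_0$ with entry $1$ at $(j,j+1)$ whenever $i_j=i$, and $0$
  elsewhere. The image of $f$ has the chosen coefficient as its entry
  $(1,k+1)$. Evaluations in $A_0$ thus separate $E$, and by dimension
  $d$ of them suffice. They combine into an evaluation $\alpha$ in $A$
  that preserves $\cdot$ and $^+$ and is injective on $E$.

  Similarly, regard $E$ as a space of commutative power series in a
  basis of $L\oplus S$. Each nonzero $f\in E$ has a nonzero
  homogeneous part of degree less than $d$. For $f\notin T$ this is
  clear. For $f\in T$, Lemma~\ref{L:stable} and Cramer's rule, applied
  to (\ref{eq:linrep}), write $f$ as a polynomial of degree less than
  $d$ divided by one with constant term $1$. Choose a rational point
  $(\kappa_i)$ at which that homogeneous part is nonzero. Then
  $t_i\mapsto\kappa_i\tau$ maps $f$ to a nonzero element of $B_0$. As
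  before, we obtain an evaluation $\beta$ in $B$ that preserves $\pc$
  and $^\oplus$ and is injective on $E$.

  By injectivity there are linear maps with $\varphi\beta=\alpha$ and
  $\psi\alpha=\beta$ on $E$. Let $\iota(f)=(\alpha f,\beta f)$, and
  give each variable $x$ the value $\iota(x)$ in $W_{\varphi,\psi}$.
  We claim that the iterates in this algebra are $\iota(y^k)$ and
  $\iota(z^k)$, for $k\le2m$. The first projection is linear and
  preserves $\cdot$ and $^+$. By induction, the value of
  $e_i\cdot e_i'$ in round $k+1$ therefore has first component
  $\alpha y_i^{k+1}$. As it is a serial product, its second component
  is $\psi\alpha y_i^{k+1}=\beta y_i^{k+1}$. The case of $z_i^{k+1}$
  is symmetric. Hence the output is $\iota(\ell^{2m})\ne0$.
\end{proof}

\begin{theorem}\label{T:corp}
  It is decidable in $\mathsf{coRP}$ whether a fork-join system is
  null, and whether an identity between expressions is valid over
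  $\N$, $\Z$ or $\Q$.
\end{theorem}
\begin{proof}
  The algebra $W_{\varphi,\psi}$ has polynomial dimension. The
  coordinates of $\ell^{2m}$ are polynomials in the entries of
  $\varphi$ and $\psi$ and the coordinates of the variables. Running
  the $2m$ rounds yields a division-free arithmetic circuit of
  polynomial size for the sum of their squares. By
  Proposition~\ref{P:small}, the system is null if and only if this
  circuit computes the zero polynomial. Rational constants are removed
  by tracking denominators separately, and testing an integer circuit
  for zero is in $\mathsf{coRP}$~\cite{IM83}.

  For an identity $e=e'$, Corollary~\ref{C:correspondence} lets us
  work over $\Q$. We compare the constant coefficients and apply
  Lemma~\ref{L:translate} to $e-e'$.
\end{proof}

Terms built from linear combinations and $\pc$ alone are commutative
arithmetic formulas. A deterministic polynomial-time algorithm would
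thus solve polynomial identity testing for formulas.


\section{Arbitrary Weights}\label{S:weights}

To compare all weight semirings, including those without an effective
presentation, we now consider \emph{scalar-free} identities, in which
no scalar multiplication occurs. Natural multiples remain available as
repeated sums. The negative part of the following theorem relies on
Szepietowski's result~\cite{Sze99} that the identities of ordinary
languages under union, concatenation, shuffle and both stars are not
recursively enumerable.

\begin{theorem}\label{T:classification}
  Let $K$ be any commutative semiring. The set of scalar-free
  identities valid over $K$ is
  \begin{enumerate}
  \item the same as over $\N$, and thus in $\mathsf{coRP}$, if the
    elements $n1$ with $n\in\N$ are pairwise distinct;
  \item decidable, if $q1=0$ for some $q\ge1$;
  \item not recursively enumerable in all other cases.
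  \end{enumerate}
\end{theorem}
\begin{proof}
  Under a generic valuation, the weights of a scalar-free term over
  $K$ are the images of its weights over $\N$. So (1) follows from
  Proposition~\ref{P:generic} and Theorem~\ref{T:corp}.

  For (2), take $q$ minimal. For $f\in\Z^{\SP}$ let $\bar f(P)$ be
  $\aut P\,f(P)$ modulo $q$. As $K$ is a ring,
  Theorem~\ref{T:faithful} shows that $e=e'$ is valid if and only if
  $\bar f=0$ for $f=\sem e-\sem{e'}$. In particular, $x^{\|q}=0$ is
  valid, so we can first replace each parallel iteration by a finite
  sum of powers. The construction in Lemma~\ref{L:translate} then
  gives a system with integer scalars and without $^\oplus$. It has no
  cycles, so its output is $\ell^{2m}$. It suffices to compute, for
  $k\le2m$, the finite sets of vectors
  \begin{equation*}
    Y_k=\{\bar y^k(P)\mid P\text{ serial}\},\qquad
    Z_k=\{\bar z^k(P)\mid P\text{ parallel}\},
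  \end{equation*}
  starting from $Y_0=Z_0=\{0\}$.

  Let $f_1,f_2,\dots$ list the variables and the $z_i^k$. The possible
  vectors $(\bar f_i(Q))_i$ for non-serial $Q$ are known from
  $Z_k$. Lemma~\ref{L:stable} effectively gives integer linear
  representations of the serial right-hand sides, with rows
  $\lambda_j$ and common $M_i$ and $\gamma$. Since automorphism
  numbers multiply under serial composition,
  \begin{equation*}
    \bar y_j^{k+1}(Q_1\cdots Q_r)=\lambda_jM(Q_1)\cdots M(Q_r)\gamma,
    \qquad\text{where }M(Q)=\sum_i\bar f_i(Q)M_i,
  \end{equation*}
  for non-serial $Q_1,\dots,Q_r$. These factors can be chosen
  independently, and there are finitely many matrices modulo $q$. So
  $Y_{k+1}$ is computable.

  The parallel right-hand sides are polynomials in the variables and
  the $y_i^k$. Let $g=g_1\pc\cdots\pc g_s$ be one of their monomials,
  and let $Q_1,\dots,Q_r$ be non-parallel. Then
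  $\bar g(Q_1\pc\cdots\pc Q_r)$ is $0$ if $r\ne s$, and otherwise it
  is the permanent of the matrix $(\bar g_i(Q_j))$. This holds whether
  or not some $Q_j$ coincide, because the factorials in the number of
  automorphisms account for repetitions. The possible columns are
  known from $Y_k$, so $Z_{k+1}$ is computable too.

  For (3), the positive multiples of $1$ form a finite additive
  semigroup without $0$. It has an idempotent $n1$, and $kn1=n1\ne0$
  for all $k\ge1$. By the first sentence of this proof and
  Proposition~\ref{P:generic}, $ne=ne'$ is valid over $K$ if and only
  if $e=e'$ is valid over $\bool$. It remains to allow for the empty
  word in Szepietowski's identities. Replace each variable $x$ by $x$
  or by $1+x$ in all possible ways. Over $\bool$, the two stars of
  $1+e$ are $1+e^+$ and $1+e^\oplus$, so each side becomes $e$ or
  $1+e$ for a term $e$. His problem thus reduces to a finite
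  conjunction of our identities, which cannot be recursively
  enumerable either.
\end{proof}

Case (3) covers every nontrivial idempotent commutative semiring, and
hence all nontrivial unital commutative quantales and Kleene
algebras. For these weights no effective complete proof system exists.


\section{Weighted Graph Languages}\label{S:graphs}

Finally we consider counting versions of the graph models
of~\cite{CDS20}. Let $\mathcal G$ be a set of isomorphism classes of
nonempty finite labelled digraphs. Assume that it is closed under
nonempty induced subgraphs and contains all nonempty words over
$\{a,b\}$, viewed as strict linear orders. Examples are all digraphs,
all pomsets and all interval pomsets over an alphabet containing $a$
and $b$. For $f,g\in K^{\mathcal G}$ let
\begin{equation*}
  (f\pc g)(G)=\sum_{(I,J)}f(G|I)\,g(G|J),
\end{equation*}
where $(I,J)$ ranges over the splittings of the vertices into two
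nonempty sets. Let $(f\cdot g)(G)$ be the same sum over those
splittings for which $G$ has all edges from $I$ to $J$ and none from
$J$ to $I$. Iterations are defined as before.

For quantale weights and functions that are antitone for subsumption,
these are the convolutions of~\cite{CDS20}. Indeed, $G$ is subsumed by
$G_1\pc G_2$ if and only if it splits into induced subgraphs subsumed
by $G_1$ and $G_2$, and the weights of these subgraphs are at least as
large.

\begin{corollary}\label{C:graphs}
  Let $K$ be a principal ideal domain, $\N$, $\Q_{\ge0}$ or
  $\R_{\ge0}$. Then $K^{\mathcal G}$ satisfies precisely the
  identities valid over $K$, so the axioms of
  Section~\ref{S:completeness} are complete for it.
\end{corollary}
\begin{proof}
  Both bracketings of a triple product are sums over the same ordered
  partitions of the vertices, $\pc$ is commutative, and the unfold
  laws hold by construction. In characteristic $p>0$ we have
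  $f^{\|p}=0$, since the symmetric group acts freely on ordered
  partitions with $p$ classes. Cancellation is inherited from $K$. So
  all valid identities hold in $K^{\mathcal G}$, by
  Theorem~\ref{T:complete} and Corollary~\ref{C:natural}. Conversely,
  restriction to words is a surjective morphism
  $K^{\mathcal G}\to K^{\{a,b\}^+}$. Each identity of $K^{\mathcal G}$
  is thus valid by Proposition~\ref{P:generic}.
\end{proof}

This contrasts with boolean weights. There, the iteration-free theory
of subsumption-closed pomset languages has a finite
basis~\cite{Gis88}, and that of shuffle languages has
none~\cite{EB98}.


\section{Conclusion}\label{S:conclusion}

When interleavings are counted, weighted languages of words, pomsets
and digraphs have the same identities in the full signature of
concurrent Kleene algebra. Over $\Z$ these have a finite equational
basis, and they can be tested in randomised polynomial time.

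The results concern identities whose variables range over languages
without the empty word. They do not extend to inequalities such as the
interchange law, since pointwise comparison is already undecidable for
$\N$-rational series~\cite{Eil74}. Nor do they cover unrestricted
sequential recursion, which would include the multiplicity equivalence
of context-free grammars.

We have also not treated closed expressions, whose letters are atomic
and satisfy further equations such as $a\pc b=a\cdot b+b\cdot a$. Our
inversion formula needs events with separate starts and ends, so the
following problem seems to require a different method.

\begin{question}
  Is it decidable whether two closed expressions with both products
  and both iterations denote the same $\Q$-weighted language?
\end{question}


\begin{thebibliography}{HMSW11}

\bibitem[B\'E96]{BE96}
S.~L. Bloom and Z.~\'Esik.
Free shuffle algebras in language varieties.
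\emph{Theoretical Computer Science}, 163:55--98, 1996.

\bibitem[BPS17]{BPS17}
P.~Brunet, D.~Pous, and G.~Struth.
On decidability of concurrent Kleene algebra.
In \emph{CONCUR 2017}, LIPIcs 85, 2017.

\bibitem[BR11]{BR11}
J.~Berstel and C.~Reutenauer.
\emph{Noncommutative Rational Series with Applications}.
Cambridge University Press, 2011.

\bibitem[CDS20]{CDS20}
J.~Cranch, S.~Doherty, and G.~Struth.
Convolution and concurrency.
arXiv preprint, February 2020.

\bibitem[Cle24]{Cle24}
L.~Clemente.
Weighted basic parallel processes and combinatorial enumeration.
In \emph{CONCUR 2024}, LIPIcs 311, 2024.

\bibitem[Cle26]{Cle26}
L.~Clemente.
Commutative algebras of series.
arXiv:2601.19809, 2026.

\bibitem[\'EB98]{EB98}
Z.~\'Esik and M.~Bertol.
Nonfinite axiomatizability of the equational theory of shuffle.
\emph{Acta Informatica}, 35:505--539, 1998.

\bibitem[Eil74]{Eil74}
S.~Eilenberg.
\emph{Automata, Languages, and Machines}, volume~A.
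Academic Press, 1974.

\bibitem[Gis88]{Gis88}
J.~L. Gischer.
The equational theory of pomsets.
\emph{Theoretical Computer Science}, 61:199--224, 1988.

\bibitem[Gra81]{Gra81}
J.~Grabowski.
On partial languages.
\emph{Fundamenta Informaticae}, 4(2):427--498, 1981.

\bibitem[GV87]{GV87}
R.~J. van Glabbeek and F.~W. Vaandrager.
Petri net models for algebraic theories of concurrency.
In \emph{PARLE 1987}, LNCS 259, pages 224--242. Springer, 1987.

\bibitem[HK91]{HK91}
T.~Harju and J.~Karhum\"aki.
The equivalence problem of multitape finite automata.
\emph{Theoretical Computer Science}, 78:347--355, 1991.

\bibitem[HMSW11]{HMSW11}
T.~Hoare, B.~M\"oller, G.~Struth, and I.~Wehrman.
Concurrent Kleene algebra and its foundations.
\emph{Journal of Logic and Algebraic Programming}, 80(6):266--296, 2011.

\bibitem[IM83]{IM83}
O.~H. Ibarra and S.~Moran.
Probabilistic algorithms for deciding equivalence of straight-line programs.
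\emph{Journal of the ACM}, 30(1):217--228, 1983.

\bibitem[KBSZ18]{KBSZ18}
T.~Kapp\'e, P.~Brunet, A.~Silva, and F.~Zanasi.
Concurrent Kleene algebra: Free model and completeness.
In \emph{ESOP 2018}, pages 856--882. Springer, 2018.

\bibitem[KM04]{KM04}
D.~Kuske and I.~Meinecke.
Branching automata with costs---a way of reflecting parallelism in costs.
\emph{Theoretical Computer Science}, 328:53--75, 2004.

\bibitem[Kro91]{Kro91}
D.~Krob.
Expressions rationnelles sur un anneau.
In \emph{Topics in Invariant Theory}, Lecture Notes in Mathematics 1478,
pages 215--243. Springer, 1991.

\bibitem[LS17]{LS17}
M.~R. Laurence and G.~Struth.
Completeness theorems for pomset languages and concurrent Kleene algebras.
arXiv:1705.05896, 2017.

\bibitem[LW00]{LW00}
K.~Lodaya and P.~Weil.
Series-parallel languages and the bounded-width property.
\emph{Theoretical Computer Science}, 237:347--380, 2000.

\bibitem[MR02]{MR02}
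A.~R. Meyer and A.~Rabinovich.
Valid identity problem for shuffle regular expressions.
\emph{Journal of Automata, Languages and Combinatorics}, 7(1):109--125, 2002.

\bibitem[Ree58]{Ree58}
R.~Ree.
Lie elements and an algebra associated with shuffles.
\emph{Annals of Mathematics}, 68:210--220, 1958.

\bibitem[Sze99]{Sze99}
A.~Szepietowski.
There is no complete axiom system for shuffle expressions.
\emph{RAIRO Theoretical Informatics and Applications}, 33(3):271--277, 1999.

\bibitem[Tsc94]{Tsc94}
S.~T. Tschantz.
Languages under concatenation and shuffling.
\emph{Mathematical Structures in Computer Science}, 4(4):505--511, 1994.

\bibitem[VTL82]{VTL82}
J.~Valdes, R.~E. Tarjan, and E.~L. Lawler.
The recognition of series parallel digraphs.
\emph{SIAM Journal on Computing}, 11(2):298--313, 1982.

\end{thebibliography}

\end{document}
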